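# Localization at order one for a one-dimensional polymer in a repulsive i.i.d. environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the simple random walk weighted by the exponential of the sum of $\beta\omega_z-h$ over its range. Bouchot located the edges of the range up to $o(n^{2/9})$ under a moment of order $3+\eta$, and conjectured a local limit theorem for Gaussian disorder. We prove a local limit theorem for every non-degenerate centered environment with a finite *first* moment. The two edges stay within $O(1)$ of points determined by $\omega$, and their law converges to a product of two explicit random measures. We also obtain the $n^{2/9}$ limit under a finite variance alone, and its analogue in every stable domain of attraction of index $\alpha\in(1,2]$. These are convergences in law, and we show that localization at order one fails almost surely along a subsequence when the environment is fixed.

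## 1 Introduction

Let $(S_k)_{k\ge0}$ be the simple symmetric random walk on $\mathbb Z$ started at $0$, with law $\mathbf P$ and range $\mathcal R_n=[\![M_n^-,M_n^+]\!]$. Let $(\omega_z)_{z\in\mathbb Z}$ be i.i.d. with law $\mathbb P$. For fixed $\beta,h>0$, the polymer measure is
$$
d\mathbf P_n^\omega=\frac1{Z_n}\exp\Big(\sum_{z\in\mathcal R_n}(\beta\omega_z-h)\Big)\,d\mathbf P .
$$
For $x,y\in\mathbb N=\{0,1,\dots\}$, let $Z_n(x,y)$ be the contribution of $\{\mathcal R_n=[\![-x,y]\!]\}$ to $Z_n$. We extend it by zero to $\mathbb Z^2$ and set $p_n(x,y)=Z_n(x,y)/Z_n$. Our only standing assumption is
$$
\mathbb E|\omega_0|<\infty,\qquad \mathbb E\omega_0=0,\qquad \mathbb P(\omega_0\neq0)>0. \tag{A}
$$
The symbol $\Rightarrow$ denotes convergence in law under $\mathbb P$, and "w.h.p." means with $\mathbb P$-probability tending to one. We write
$$
c_h=(\pi^2/h)^{1/3},\quad T^*=c_hn^{1/3},\quad N=\lfloor T^*\rfloor,\quad \Sigma^-_x=\sum_{z=1}^x\omega_{-z},\quad \Sigma^+_y=\sum_{z=0}^y\omega_z .
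$$

### 1.1 About the earlier results

We first summarize what is known.

**Theorem 1.1** ([1] for the first item, [5] for the others). *Suppose that $\mathbb E\omega_0^2=1$.*

1. *$\log Z_n\sim-\frac32hT^*$, and the range has size $(1+o(1))T^*$.*
2. *The next term of $\log Z_n$ has order $n^{1/6}$. The left edge is at $-(u_*+o(1))T^*$, where $u_*$ depends only on the disorder and is arcsine distributed on $[0,1]$.*
3. *If $\mathbb E|\omega_0|^{3+\eta}<\infty$ for some $\eta>0$, the third term has order $n^{1/9}$ and the edges have corrections of order $n^{2/9}$. These are given by a variational problem.*

The first two items have analogues for power tails of index $\alpha\in(1,2)$. Items 2 and 3 are stated almost surely under a coupling in which the environment changes with $n$.

Two problems are left open in [5]. One is to lower the moment assumption in item 3; only a restricted partition function is treated under a moment of order $2+\eta$. The other is a local limit conjecture for Gaussian disorder [5, §1.4]. We know of no later progress on either.

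### 1.2 First convergence result

Define
$$
\varphi_n(T)=hT+\frac{\pi^2n}{2T^2},\qquad H_n(x,y)=\beta(\Sigma_x^-+\Sigma_y^+)-\varphi_n(x+y),\qquad H_n^*=\max_{\mathbb N^2}H_n .
$$
For an integer $T$, let $F_T=\max_{0\le x\le T}(\Sigma^-_x+\Sigma^+_{T-x})$, and let $x_T^*$ be the first maximizer.

The limit involves the following process $V=(V_j)_{j\in\mathbb Z}$. Take a random walk with steps distributed as $\omega_0$. Cut it at its weak descending ladder times, and reverse the order of the steps inside each excursion. The resulting path is $(-V_j)_{j\ge0}$. Doing the same with an independent walk with steps $-\omega_0$, and with strict ladder times, gives $(-V_{-j})_{j\geq0}$. This is Tanaka's construction [15] of the walk conditioned to stay non-negative (for $j>0$) or positive (for $j<0$). We shall see that $\Theta=\sum_je^{-\beta V_j}$ is almost surely finite.

Let $V^-,V^+$ be copies of $V$, with sums $\Theta^-,\Theta^+$. Let $u_*$ be arcsine distributed on $[0,1]$, with $u_*,V^-,V^+$ independent. Put $\psi_h=\frac4\pi e^{-h}(e^h-1)^2$.

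**Theorem 1.2.** *Assume (A). There are $\omega$-measurable points $(x_n,y_n)\in\mathbb N^2$ such that, in probability,*
$$
H_n^*-H_n(x_n,y_n)\to0,\qquad \frac{x_n+y_n}N\to1,\qquad \frac{x_n-x_N^*}{N}\to0,
$$
*and such that, in $\mathbb R\times\ell^1(\mathbb Z^2)$,*
$$
\Big(\frac{x_n}N,\ \big(e^{-H_n^*}Z_n(x_n+i,y_n+j)\big)_{i,j}\Big)\Rightarrow\Big(u_*,\ \big(\psi_h\sin(\pi u_*)\,e^{-\beta V_i^--\beta V_j^+}\big)_{i,j}\Big). \tag{1.1}
$$
*In particular $\log Z_n-H_n^*\Rightarrow\log\big(\psi_h\sin(\pi u_*)\Theta^-\Theta^+\big)$, and in $\ell^1(\mathbb Z^2)$,*
$$
\big(p_n(x_n+i,y_n+j)\big)_{i,j}\Rightarrow\Big(\frac{e^{-\beta V_i^-}}{\Theta^-}\cdot\frac{e^{-\beta V_j^+}}{\Theta^+}\Big)_{i,j}.
$$

If $\omega_0$ has no atom, then $V_j>0$ for $j\ne0$, so $(x_n,y_n)$ is w.h.p. the maximizer of $H_n$.

The localization in Theorem 1.2 cannot be made almost sure for a fixed environment.

**Proposition 1.3.** *Assume (A). For almost every $\omega$ and every $K\in\mathbb N$,*
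$$
\liminf_{n\to\infty}\ \max_{z\in\mathbb Z^2}\ p_n\big(z+[\![0,K]\!]^2\big)\le\tfrac12 .
$$

### 1.3 Second order convergence result

Let $\rho(t)=\mathbb E[\min(\omega_0^2/t^2,1)]$. For large real $s$, define $a_s$ by $s\rho(a_s)=1$. It is continuous and increases to infinity. We now suppose that
$$
\omega_0\text{ is in the domain of attraction of a stable law of index }\alpha\in(1,2]. \tag{D}
$$
Then $\rho$ is regularly varying with index $-\alpha$, and $\Sigma^\pm_{\lfloor k\cdot\rfloor}/a_k$ converge to independent strictly stable processes $\xi^\pm$. Choose integers $\ell=\ell_n\to\infty$ with
$$
\beta a_\ell\sim\frac{3h}{2T^*}\,\ell^2 .
$$
Thus $\ell=n^{\alpha/(6\alpha-3)+o(1)}=o(N)$. If $\mathbb E\omega_0^2=1$, then $a_s\sim\sqrt s$ and $\ell\sim(2\beta c_h/3h)^{2/3}n^{2/9}$.

Take $\xi^\pm$ two-sided, and let $u_M$ maximize $\xi^-_u+\xi^+_{M-u}$ over $[0,M]$. We realize $u_*$ as $u_1$, and call $X_*$ the corresponding maximum. As $M\to\infty$, the pair
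$$
\mathcal P_M=\big(\xi^-_{u_M+\cdot}-\xi^-_{u_M},\ \xi^+_{M-u_M+\cdot}-\xi^+_{M-u_M}\big)
$$
converges in law to a pair $\mathcal P=(\mathcal X^-,\mathcal X^+)$; see [13, §3], or Lemma 4.2 below. In the Brownian case [13, §5],
$$
\mathcal X^-_u+\mathcal X^+_v=\tfrac1{\sqrt2}\big(\mathbf Y_u-\mathbf Y_{-v}-\mathbf B_u-\mathbf B_{-v}\big), \tag{1.2}
$$
where $\mathbf B$ is a two-sided three-dimensional Bessel process and $\mathbf Y$ is an independent two-sided Brownian motion. Taking upper semicontinuous versions of $\mathcal X^\pm$, set
$$
\mathcal J(u,v)=\mathcal X^-_u+\mathcal X^+_v-(u+v)^2,\qquad \mathcal W=\sup_{\mathbb R^2}\mathcal J .
$$

**Theorem 1.4.** *Assume (A) and (D). Almost surely, $\mathcal J$ has a unique maximizer $(\mathcal U,\mathcal V)$. Jointly with (1.1),*
$$
\Big(\frac{x_N^*}N,\ \frac{F_N}{a_N},\ \frac{x_n-x_N^*}{\ell},\ \frac{y_n-(N-x_N^*)}{\ell},\ \frac{\log Z_n+\frac32hT^*-\beta F_N}{\beta a_\ell}\Big)\Rightarrow(u_*,X_*,\mathcal U,\mathcal V,\mathcal W), \tag{1.3}
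$$
*where $(u_*,X_*)$, $(\mathcal U,\mathcal V,\mathcal W)$, $V^-$ and $V^+$ are independent.*

Suppose now that $\omega_0$ is standard Gaussian. Interpolate $\Sigma^\pm$ by independent Brownian bridges, which gives Brownian motions $B^\pm$. For real $x,y\ge0$, put
$$
\hat H_n(x,y)=\beta(B_x^-+B_y^+)-\frac{3h}{2T^*}(x+y-T^*)^2 ,
$$
with maximum $\hat H_n^*$ attained at $(\hat x_n,\hat y_n)$. The quantity $\hat H_n^*$ collects the terms of orders $n^{1/6}$ and $n^{1/9}$ in Theorem 1.1.

**Corollary 1.5.** *For standard Gaussian disorder, in $\ell^1(\mathbb Z^2)$,*
$$
\Big(e^{\frac32hT^*-\hat H_n^*}Z_n(\lfloor\hat x_n\rfloor+i,\lfloor\hat y_n\rfloor+j)\Big)_{i,j}\Rightarrow\Big(\psi_h\sin(\pi u_*)\,e^{\frac{8\beta^2}{9h}(\mathcal U+\mathcal V)^3}\,e^{-\beta\mathbf B^-_{i-U^-}-\beta\mathbf B^+_{j-U^+}}\Big)_{i,j}.
$$
*Here $\mathbf B^\pm$ are two-sided three-dimensional Bessel processes and $U^\pm$ are uniform on $[0,1]$. These four objects, $u_*$ and $(\mathcal U,\mathcal V)$ are independent.*

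### 1.4 Comments on the results

**Moment assumptions.** A nonzero mean can be absorbed into $h$, as long as $h>\beta\mathbb E\omega_0$. For tails of index $\alpha<1$ the polymer behaves differently [1]. Theorem 1.4 is centered at the discrete maximum $F_N$ rather than at a Brownian one, and its proof uses no strong approximation.

**The local limit conjecture.** Corollary 1.5 proves the conjecture of [5] as a convergence in law, and identifies the conjectured process up to an explicit random constant of either sign. Skorokhod's representation theorem makes all our limits almost sure under an $n$-dependent coupling. The formulation in [5] also asks that the coefficients of $n^{1/6}$ and $n^{1/9}$ be the same random variables for every $n$. We do not construct a coupling with this additional property.

**The variational problem.** The arXiv version of [5] has $\mathbf B_v$ where (1.2) has $\mathbf B_{-v}$, and it multiplies $\mathbf B$ by a factor $\chi$ depending on $u_*$. That factor should be $1$, because a Brownian meander of any duration is locally a standard Bessel process. Up to these points, a sign convention for $\mathcal U$ and a rescaling, the two problems agree.

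### 1.5 Related works

The measure $e^{-\beta V}/\Theta$ goes back to Golosov's work on Sinai's walk [11]. Comets and Nguyen [6] obtained it as the endpoint law of the stationary log-gamma polymer. In those works one looks at a single random walk from its extremum. Here two walks are coupled through $\varphi_n$, so the usual splitting at the extremum is not available.

We replace it by an insertion argument, inspired by the ladder decomposition of Bertoin and Doney [2] and by Tanaka's construction [15]. In Section 4, the passage from a finite to an infinite horizon follows the scheme of Ivanovs and Thøstesen [13]. The dyadic decomposition and the uniqueness argument there are in the spirit of Kim and Pollard [14].

### 1.6 Outline of the paper

Section 2 proves a localization result for independent random walks in an arbitrary slowly varying potential. Section 3 proves Theorem 1.2 and Proposition 1.3. Section 4 proves Theorem 1.4, and Section 5 treats Gaussian disorder. Three random walk estimates are collected in the appendix.

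Throughout, we extend $\Sigma^\pm$ to independent two-sided walks by means of auxiliary variables.

## 2 Random walks in a slowly varying potential

Let $f=(f_1,\dots,f_d)$ be independent two-sided walks started at $0$, with steps distributed as $\beta\omega_0$. By (A) they oscillate, and this is the only property used in this section.

Let $\Lambda_n=[\![0,b_n]\!]^d$ with $b_n\to\infty$. Let $\Phi_n:\Lambda_n\to\mathbb R$ be deterministic and $\varepsilon_n$-Lipschitz for the $\ell^1$ norm, where $0<\varepsilon_n\to0$. Put
$$
G_n(x)=\sum_{i=1}^df_i(x_i)-\Phi_n(x)\quad\text{on }\Lambda_n,\qquad G_n=-\infty\quad\text{elsewhere}.
$$

The *arms* at $x$ are the $2d$ independent walks $(f_i(x_i\pm j)-f_i(x_i))_{j\ge0}$. Right arms are called *weak* and left arms *strict*. The *$r$-piece* of an arm consists of the first $r$ reversed descending ladder excursions, weak or strict accordingly, of an independent copy of that arm. Thus the two sides of $-\beta V$ begin with a strict and a weak $r$-piece. To *insert* a finite path into an arm is to put its steps in front of those of the arm.

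**Proposition 2.1.** *We have $\Theta<\infty$ almost surely. There are points $\tau_n(f)\in\Lambda_n$, depending only on $G_n$, with $G_n(\tau_n)\ge\max G_n-2d\sqrt{\varepsilon_n}$ and with the following property. If $r_n\to\infty$ slowly enough, one can couple $f$ with a copy $f'$ and with copies $V^1,\dots,V^d$ of $V$, where $f',V^1,\dots,V^d$ are independent, so that:*

*(i) w.h.p. $\tau_n(f)=\tau_n(f')$, and $f$ is obtained from $f'$ by inserting at this point the $r_n$-pieces of $-\beta V^1,\dots,-\beta V^d$;*

*(ii) in probability,*
$$
\sum_{j\in\mathbb Z^d}\Big|e^{G_n(\tau_n+j)-G_n(\tau_n)}-\prod_{i}e^{-\beta V^i_{j_i}}\Big|\to0 .
$$

We first show that an event stable under insertion forces the arms to begin with pieces. We then bound the number of near-maximizers.

### 2.1 Inserting ladder excursions

In the next lemma the arms may be any finite family of independent random walks, each declared weak or strict. They may have vector-valued steps. In that case the ladder times and inequalities refer to a linear functional of the walk, its *height*, which is assumed to oscillate.

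**Lemma 2.2.** *Let $\mathcal A$ be an event of positive probability, and let $\mathcal G$ be a set of families of $r$-pieces, all of length at most $L$. Suppose that:*

*(a) on $\mathcal A$, at times $1,\dots,L$, weak arms are non-positive and strict arms are negative;*

*(b) inserting a member of $\mathcal G$ into a configuration in $\mathcal A$ gives a configuration in $\mathcal A$.*

*Sample a configuration from $\mathbb P(\cdot\mid\mathcal A)$ and insert an independent family $e$ of $r$-pieces. The law of the result is within $\mathbb P(e\notin\mathcal G)$ of $\mathbb P(\cdot\mid\mathcal A)$ in total variation.*

*Proof.* In a path of length $m$, call a time $j<m$ *marked* if its height is at least all later heights (weak case), or exceeds them (strict case). Under time reversal, marked times correspond to descending ladder times. Hence the law of an $r$-piece, on the event that its length is $m$, is the law of the first $m$ steps of the arm, restricted to paths that have exactly $r$ marked times, one of which is $0$.

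For a vector of lengths $\mathbf m$, let $\mathcal B_{\mathbf m}$ be the event that the first $\mathbf m$ steps of the arms form a member of $\mathcal G$ and the remaining steps form a configuration in $\mathcal A$. On the event that $e\in\mathcal G$ has lengths $\mathbf m$, the new configuration has law $\mathbb P(\cdot\cap\mathcal B_{\mathbf m})/\mathbb P(\mathcal A)$. By (b), $\mathcal B_{\mathbf m}\subset\mathcal A$.

These events are disjoint. Indeed, suppose that two of them occur, with lengths $m<m'\le L$ in some arm. By (a), the $r$ marked times of the shorter piece and the time $m$ are all marked in the longer piece. That piece would then have at least $r+1$ marked times.

The two laws therefore dominate a common measure of mass $\mathbb P(e\in\mathcal G)$. ∎

We record the effect of an insertion at $x$. Let $G'$ and $G$ be the functions before and after it, built from the same $\Phi$. For $x+j\in\Lambda$, let $j'$ be obtained by moving each $j_i$ towards $0$ by the length of the path inserted on its side, stopping at $0$. Then $x+j'\in\Lambda$. Let $e_i(j_i)$ be the value of that inserted path at time $|j_i-j_i'|$; it is the terminal value when $j_i'\ne0$. We have
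$$
G(x+j)-G(x)=G'(x+j')-G'(x)+\sum_ie_i(j_i)+\Phi(x+j')-\Phi(x+j). \tag{2.1}
$$

### 2.2 Counting the near-maximizers

**Lemma 2.3.** *There are $\delta,C>0$ such that, for every box, every $\delta$-Lipschitz $\Phi$ and every $t\geq0$,*
$$
\mathbb E\,\#\{x:G(x)\ge\max G-t\}\le Ce^{t/2}.
$$
*Consequently $\mathbb E\sum_xe^{G(x)-\max G}$ is bounded uniformly.*

*Proof.* Let $\eta=1/(4d)$. We claim that there are $\delta,c>0$ such that, for every arm $\gamma$ and every $t\geq 0$, the following has probability at least $ce^{-\eta t}$: the tilted walk $\gamma_j+\delta j$ goes below $-t$, and is negative at all positive times until then.

Put $D=(\log2)/\eta$. By oscillation, there are $L$ and $B$ such that, with probability at least $1/2$, the arm goes below $-D-1$ within $L$ steps without exceeding $B$ first. Call this a success. Choose $\delta\le1/L$ with $\mathbb P(\gamma_1<-2\delta)>0$.

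Require the first $\lceil(B+2)/\delta\rceil$ steps to be less than $-2\delta$, and then require $\lceil t/D\rceil$ consecutive successes. The first stage brings the tilted walk below $-B-2$. During each success it rises by at most $B+1$ and ends at least $D$ lower. This proves the claim.

Let $\mathcal E_x$ be the following event. Every arm at $x$ begins with such a path, stopped when its tilted version first goes below $-t$, and removing these paths leaves a configuration with $G'(x)\ge\max G'-t$. By the strong Markov property,
$$
\mathbb P(\mathcal E_x)\ge c^{2d}e^{-t/2}\,\mathbb P\big(G(x)\ge\max G-t\big).
$$
On $\mathcal E_x$, (2.1) gives
$$
G(x+j)-G(x)\le G'(x+j')-G'(x)+\sum_i\big(e_i(j_i)+\delta|j_i-j_i'|\big).
$$
The last sum is negative if $j\neq0$, and is less than $-t$ if $j'\ne0$. So $x$ is the unique maximizer of $G$. The events $\mathcal E_x$ are therefore disjoint, and summing over $x$ concludes the proof. ∎

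### 2.3 Proof of Proposition 2.1

We drop the index $n$.

*Choice of $\tau$.* To deal with ties, we make the potential locally constant. Let $K=\lfloor\varepsilon^{-1/2}\rfloor$ and $s\in[\![0,K-1]\!]$. Cut $\Lambda$ into cells by cutting each coordinate at the points of $s+K\mathbb Z$. On each cell, replace $\Phi$ by its value at the smallest point of the cell. This defines $\tilde\Phi$ and $\tilde G$, with $|\tilde\Phi-\Phi|\le d\sqrt\varepsilon$. Let $\tau$ be the lexicographically first maximizer of $\tilde G$.

For every $s$, we have $G(\tau)\ge\max G-2d\sqrt\varepsilon$. A given point is within $\sqrt K$ of a cut for $O(\sqrt K)$ values of $s$. Average over $s$ and apply Lemma 2.3 with $t=1$. This gives a deterministic $s$ for which $\tau$ is within $\sqrt K$ of a cut with probability $O(K^{-1/2})$. We fix this $s$.

Next, fix $L<L'$. For large $n$, the event $\tau_i\le L$ implies
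$$
\max_{[\![0,L']\!]}f_i\le\max_{[\![0,L]\!]}f_i+1 .
$$
By oscillation, the probability of this tends to $0$ as $L'\to\infty$. The same argument applies at the other end of the box.

Call $x$ *$L$-interior* if $x+[\![-L,L]\!]^d$ lies in a single cell. We have shown that, for each fixed $L$, the point $\tau$ is w.h.p. $L$-interior.

*Proof of (i).* Let $x$ be $L$-interior and let $\mathcal A=\{\tau=x\}$. Let $\mathcal G$ consist of the families of $r$-pieces that have lengths at most $L$ and terminal values at most $-2$. Take $n$ so large that $d\varepsilon L+2d\sqrt\varepsilon\le1$.

Condition (a) of Lemma 2.2 holds because $\tilde\Phi$ is constant near $x$. To check (b), apply (2.1) to $\tilde G$.

- If $j'=0$, the increment $\tilde G(x+j)-\tilde G(x)$ equals $\sum_ie_i(j_i)\le0$. It is negative if some $j_i<0$, in particular if $x+j$ precedes $x$.
- If $j'\ne0$, the increment is at most $0-2+1<0$.

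So $x$ is still the first maximizer after the insertion.

The terminal value of an $r$-piece tends to $-\infty$ as $r\to\infty$. Hence $\mathbb P(e\notin\mathcal G)\to0$ when $L\to\infty$ and then $r\to\infty$. Apply Lemma 2.2, average over $x$, and let $r_n$ and $L_n$ grow slowly. A maximal coupling then gives (i).

*Proof of (ii).* On the event in (i), we have
$$
\tilde G(\tau+j)-\tilde G(\tau)=-\beta\sum_iV^i_{j_i}\qquad\text{whenever }j'=0 .
$$
This region contains $[\![-r_n,r_n]\!]^d$. Lemma 2.3 and Fatou's lemma therefore give $\mathbb E\Theta<\infty$.

Let $-D_n$ be the largest terminal value of the inserted pieces, so that $D_n\to\infty$ in probability. Sum (2.1) first over the $j$ with a given $j'\neq0$, and then over $j'$. This gives
$$
\sum_{j:\,j'\ne0}e^{\tilde G(\tau+j)-\tilde G(\tau)}\le e^{1-D_n}\,\Theta^1\cdots\Theta^d\sum_{z\in\Lambda}e^{\tilde G'(z)-\max\tilde G'} .
$$
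The last sum is tight by Lemma 2.3, so the right side tends to $0$ in probability. Since $\tilde G-G\to0$ uniformly, (ii) follows. ∎

## 3 Local limit and optimal position

We first bring the polymer into the setting of Section 2. We then compare its optimal position with $x_N^*$, which keeps the edges of the range away from the origin.

### 3.1 A rewriting of the partition function

The following estimate is a form of the gambler's ruin asymptotics of [4].

**Lemma 3.1.** *Let $\epsilon_n\to0$. Uniformly over $x,y\ge0$ with $|x+y-T^*|\le\epsilon_nT^*$, we have $Z_n(x,y)=(1+o(1))\,\kappa(x,y)\,e^{H_n(x,y)}$, where*
$$
\kappa(x,y)=\frac{4e^h}\pi\Big(1-\frac{xe^{-h}}{x+1}\Big)\Big(1-\frac{ye^{-h}}{y+1}\Big)\sin\frac{\pi(x+1)}{x+y+2}.
$$
*For all $x,y\geq0$, with $T=x+y$, we have $Z_n(x,y)\le e^h\sqrt{T+1}\,e^{\beta(\Sigma_x^-+\Sigma_y^+)-\varphi_n(T+2)}$.*

*Proof.* Let $D=T+2$. Diagonalizing the killed walk gives
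$$
\mathbf P(\mathcal R_n\subset[\![-x,y]\!])=\frac2D\sum_{\nu<D,\ \nu\text{ odd}}\cos^n\Big(\frac{\pi\nu}D\Big)\cot\Big(\frac{\pi\nu}{2D}\Big)\sin\frac{\pi\nu(x+1)}D .
$$
Since $|\sin\nu\theta|\le\nu|\sin\theta|$ and $n/D^2\asymp D$, the terms with $3\le\nu\le D-2$ are negligible compared with the first. The term $\nu=D-1$, if present, is smaller than the first by a factor $O(D^{-2})$. So the probability equals
$$
\Big(\frac4\pi+o(1)\Big)\cos^n\Big(\frac\pi D\Big)\sin\frac{\pi(x+1)}D .
$$
Now $\pi^2n/D^3\to h$, and $\sin(\pi t)/(t(1-t))$ extends to a positive continuous function on $[0,1]$. Hence decreasing $x$ by one multiplies this expression by $e^{-h}x/(x+1)+o(1)$, and likewise for $y$. The first claim follows by inclusion–exclusion, since $e^{-h(T+1)}\cos^n(\pi/D)\sim e^{h-\varphi_n(T)}$.

For the second claim, the killed transition matrix has norm $\cos(\pi/D)\le e^{-\pi^2/2D^2}$. ∎

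A direct computation gives $\varphi_n(T^*)=\frac32hT^*$ and
$$
\varphi_n(T)-\varphi_n(T^*)=h\,(T-T^*)^2\,\frac{2T+T^*}{2T^2}. \tag{3.1}
$$
By the strong law of large numbers, almost surely,
$$
\eta_n=\sup_{k\geq0}\frac{|\Sigma_k^-|+|\Sigma_k^+|}{\max(k,N)}\to0 .
$$
Choose a deterministic $\epsilon_n\to0$ such that $\epsilon_n^{-2}(\eta_n+N^{-1}\log N)\to0$ in probability. Let $J_n=[(1-\epsilon_n)T^*,(1+\epsilon_n)T^*]$. Let $\tilde\varphi_n$ agree with $\varphi_n$ on $J_n$ and follow its tangent lines outside $J_n$. Then $\tilde\varphi_n$ is $O(\epsilon_n)$-Lipschitz. We write $\tilde H_n$ for $H_n$ with $\tilde\varphi_n$ in place of $\varphi_n$.

For $T\notin J_n$, each of $\tilde\varphi_n(T)$, $\varphi_n(T)$ and $\varphi_n(T+2)$ is at least $\varphi_n(T^*)+c\epsilon_n^2\max(T,N)$, by (3.1) and convexity. On the other hand,
$$
H_n(\lfloor N/2\rfloor,\lceil N/2\rceil)\ge-\varphi_n(T^*)-2\beta\eta_nN-1 .
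$$
With Lemma 3.1, this gives
$$
\sum_{x+y\notin J_n}\Big(Z_n(x,y)+e^{H_n(x,y)}+e^{\tilde H_n(x,y)}\Big)=o_{\mathbb P}\big(\min(Z_n,e^{H_n^*})\big). \tag{3.2}
$$
If $\epsilon_n$ is allowed to depend on $\omega$, the same estimate holds almost surely.

Apply Proposition 2.1 with
$$
d=2,\qquad f=(\beta\Sigma^-,\beta(\Sigma^+-\omega_0)),\qquad b_n=2N,\qquad \Phi_n(x,y)=\tilde\varphi_n(x+y),
$$
and **define $(x_n,y_n)=\tau_n$**. By (3.2), w.h.p. $x_n+y_n\in J_n$, and $H_n(x_n,y_n)=H_n^*+o_{\mathbb P}(1)$.

### 3.2 Restricting the trajectories

Put $\mu_k=\mathbb E[\omega_0;|\omega_0|\le a_k]$, which tends to $0$ by (A). Fix $\lambda\ge1$ and large integers $k\le T$. Say that $(x,y)\in\mathbb N^2$ is *$(T,k)$-competitive* if $|x+y-T|\le k$ and
$$
\Gamma(x,y):=\Sigma_x^-+\Sigma_y^+-\mu_k(x+y-T)\ge F_T-\lambda a_k .
$$

**Lemma 3.2.** *Assume (A). There is a constant $C$, depending only on $\lambda$ and the law of $\omega_0$, such that for all $s,M\ge1$:*

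*(i) with probability at least $1-Cs^{-1/6}$, every competitive pair has $\Gamma\le F_T+12a_{sk}$;*

*(ii) with probability at least $1-CM^{-1/32}$, every competitive pair has $|x-x_T^*|\le Mk$.*

*Proof.* Let
$$
g_1(z)=\Sigma_z^--\mu_kz,\qquad g_2(z)=\Sigma^+_{T-z}+\mu_kz,\qquad W=g_1+g_2 .
$$
Then $W$ is a symmetric random walk, $F_T=\max_{[\![0,T]\!]}W$, and $\Gamma(x,y)=g_1(x)+g_2(T-y)$.

A *window* is an interval $I=[\![p,q]\!]$ that meets $[\![0,T]\!]$, with $p\in k\mathbb Z$ and $q=p+2k$. Put $Q_I=\max_Ig_1+\max_Ig_2$, and call $I$ a *candidate* if $Q_I\ge F_T-\lambda a_k$. For a competitive pair, $x$ and $T-y$ lie in a common candidate $I$, and $\Gamma(x,y)\le Q_I$. Every window containing $x_T^*$ is a candidate.

*Step 1: candidates have small oscillation.* Let $O_I$ be the sum of the oscillations of $g_1$ and $g_2$ on $I$. Let $L_I=Q_I-W(p)$ and $R_I=Q_I-W(q)$; both are at most $O_I$. By (A.1), $\mathbb P(O_I>12a_{sk})\le4/s$.

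Suppose that $\min(L_I,R_I)>12a_{sk}$. Then one of the two walks rises by more than $6a_{sk}$ from $p$ to its maximum, and one of them falls by more than $6a_{sk}$ from its maximum to $q$. We use independence if these are different walks, and the strong Markov property if they are the same. This gives
$$
\mathbb P\big(\min(L_I,R_I)>12a_{sk}\big)\le16/s^2 .
$$
Let $Y$ be the least $s\ge1$ with $O_I\le12a_{sk}$. Let $Y'$ be the least $s\geq1$ with $\min(L_I,R_I)\le12a_{sk}$. Thus $\mathbb P(Y>s)\le4/s$ and $\mathbb P(Y'>s)\le16/s^2$.

If $I$ is a candidate, then $W-W(p)\le L_I+\lambda a_k$ on $[\![0,p]\!]$, and $W-W(q)\le R_I+\lambda a_k$ on $[\![q,T]\!]$. Condition on the steps inside $I$. By (A.3), these two independent constraints hold with probability at most
$$
C\sqrt{YY'}\ \frac{k}{\sqrt{(p_++k)\,((T-q)_++k)}} .
$$
The sum of the last fraction over all windows is bounded. By Hölder's inequality, the expected number of candidates with $O_I>12a_{sk}$ is therefore at most
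$$
C\,\mathbb E\big[\sqrt{YY'};Y>s\big]\le C\,\mathbb E[Y^{3/4};Y>s]^{2/3}\,\mathbb E[Y'^{3/2}]^{1/3}\le Cs^{-1/6}. \tag{3.3}
$$
Since $I$ meets $[\![0,T]\!]$, we have $Q_I\le F_T+O_I$. This proves (i).

*Step 2: candidates are close to each other.* Let $[\![p,q]\!]$ and $[\![p',q']\!]$ be candidates with $j=p'-q\ge3k$, both with $O_I\le12a_{sk}$. Then $W(q)$ and $W(p')$ belong to $[F_T-t,F_T]$, where $t=(12+\lambda)a_{sk}$. It follows that:

- $W\le W(q)+t$ on $[\![0,q]\!]$ and on the first third of $[\![q,p']\!]$;
- $W\le W(p')+t$ on $[\![p',T]\!]$ and on the last third of $[\![q,p']\!]$;
- $|W(p')-W(q)|\le t$.

Apply (A.3) to the four barrier events, which are independent. Apply (A.2) to the middle third, conditionally on the rest. The probability is at most
$$
Cs^{5/2}\Big(\frac kj\Big)^{3/2}\frac{k}{\sqrt{(q+k)(T-p'+k)}} .
$$
We may assume $M\ge8$. Summing over $q$, and then over multiples $j\ge(M-4)k$ of $k$, gives $Cs^{5/2}M^{-1/2}$. Adding (3.3) and choosing $s=M^{3/16}$ proves (ii). ∎

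### 3.3 Path properties under the polymer measure

*Proof of Theorem 1.2.* Fix $\delta\in(0,1/2)$ and let $k=\lfloor\delta N\rfloor$. Let $T_0$ be an integer minimizing $\varphi_n(T)-\beta\mu_kT$. Since $\mu_k\to0$, we have $T_0\sim N$.

Compare $H_n(x_n,y_n)$ with $H_n(x^*_{T_0},T_0-x^*_{T_0})$. By the choice of $T_0$, the pair $(x_n,y_n)$ is w.h.p. $(T_0,k)$-competitive, with $\lambda=1$.

Next, if $F_N-\mu_kN\ge F_{T_0}-\mu_kT_0$, then $(x_N^*,N-x_N^*)$ is $(T_0,k)$-competitive. Otherwise $(x^*_{T_0},T_0-x^*_{T_0})$ is $(N,k)$-competitive. Lemma 3.2(ii) with $M=\delta^{-1/2}$ now gives
$$
\limsup_n\mathbb P\big(|x_n-x_N^*|>2\sqrt\delta\,N\big)\le C\delta^{1/64}.
$$
Hence $(x_n-x_N^*)/N\to0$ in probability.

The walk $W$ is symmetric and non-degenerate, so $\mathbb P(W(j)>W(0))\to1/2$. The arcsine law for the first maximum [9, XII.8] gives $x_N^*/N\Rightarrow u_*$. In particular $x_n,y_n\to\infty$ in probability.

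The function $\kappa$ is bounded. For fixed $i,j$,
$$
\kappa(x_n+i,y_n+j)-\psi_h\sin(\pi x_n/N)\to0\quad\text{in probability}.
$$
Lemma 3.1, (3.2) and Proposition 2.1(ii) now give (1.1). The limits are independent because $(x_n,y_n)$ is w.h.p. a function of $f'$, by Proposition 2.1(i). The last two assertions follow by summation, since $\sin(\pi u_*)>0$ almost surely. ∎

*Proof of Proposition 1.3.* Fix $\omega$ for which (3.2) holds in its almost sure form, and for which both half-lines contain arbitrarily long runs of non-negative values. By Lemma 3.1 and (3.2), $\|p_{n+1}-p_n\|_1\to0$.

Suppose that there are squares $Q_n$ of side $K$, and $\eta>0$, with $p_n(Q_n)\ge\frac12+\eta$ for all large $n$. Then $Q_n$ and $Q_{n+1}$ intersect for large $n$. By (3.2), $Q_n$ leaves every bounded set. So one of its coordinates, say the first, is unbounded, and it moves by at most $K$ at each step.

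Consequently there is a subsequence along which this coordinate tends to infinity, and along which $Q_n$ and $Q_n'=Q_n+(K+1,0)$ lie over a single run of non-negative values. Along it, Lemma 3.1 gives $p_n(Q_n')\ge(1-o(1))p_n(Q_n)$. This is impossible, since the two squares are disjoint. ∎

## 4 Proof of Theorem 1.4

We assume (D) and put $z_n=(x_N^*,N-x_N^*)$. We first confine the near-maximizers to distance $O(\ell)$ from $z_n$. We then identify the environment at that scale and pass to the limit in the variational problem.

### 4.1 Restricting to the scale $\ell$

For $c>0$, let $\mathcal N_n(c)$ be the set of $(x,y)\in\mathbb N^2$ such that $|x+y-N|\le N/2$ and
$$
\Sigma_x^-+\Sigma_y^+-c\,\frac{(x+y-N)^2}N\ge F_N-2a_\ell .
$$

**Lemma 4.1.** *For every $c>0$,*
$$
\lim_{K\to\infty}\limsup_{n\to\infty}\mathbb P\big(\mathcal N_n(c)\not\subset z_n+[-K\ell,K\ell]^2\big)=0 .
$$

*Proof.* Since $\alpha>1$, Karamata's theorem [3] gives
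$$
|\mu_k|\le\mathbb E[|\omega_0|;|\omega_0|>a_k]\le a_k\rho(a_k)+\int_{a_k}^\infty\rho(t)\,dt\le Ca_k/k .
$$
Potter's bounds [3] give $a_{t\ell}\le Cta_\ell$ for $t\ge1$.

Let $k=2^i\ell\le N$. A point of $\mathcal N_n(c)$ with $|x+y-N|\le k$ is $(N,k)$-competitive, for a fixed $\lambda$. Suppose that it also has $|x+y-N|>k/2$. Since $\ell^2/N\asymp a_\ell$, for all large $i$ we get
$$
\Gamma(x,y)-F_N\ge c'4^ia_\ell-\lambda a_k>12a_{sk},\qquad\text{where }s=2^{i/2}.
$$
By Lemma 3.2(i), such a point exists with probability at most $C2^{-i/12}$.

Summing over $i>i_0$ shows that $|x+y-N|\le2^{i_0}\ell$ throughout $\mathcal N_n(c)$, except with probability $C2^{-i_0/12}$. Lemma 3.2(ii) with $k=2^{i_0}\ell$ then confines $x$, and hence $y$. ∎

By (3.1), for a suitable $c$ and large $n$, the set $\mathcal N_n(c)$ contains every point with $|x+y-N|\le N/2$ and
$$
H_n(x,y)+\tfrac32hT^*\ge\beta F_N-\beta a_\ell. \tag{4.1}
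$$
In particular, it contains $(x_n,y_n)$ w.h.p.

### 4.2 The environment seen from $z_n$

For an integer $T$, define the pair of processes
$$
\mathcal P^{n,T}=\frac1{a_\ell}\Big(\Sigma^-_{x_T^*+\lfloor\ell\,\cdot\rfloor}-\Sigma^-_{x_T^*},\ \Sigma^+_{T-x_T^*+\lfloor\ell\,\cdot\rfloor}-\Sigma^+_{T-x_T^*}\Big).
$$

**Lemma 4.2.** *On every bounded interval, $\mathcal P_M$ converges in total variation to a limit $\mathcal P$ as $M\to\infty$. Moreover, for the local Skorokhod topology,*
$$
\big(x_N^*/N,\ F_N/a_N,\ \mathcal P^{n,N}\big)\Rightarrow(u_*,X_*,\mathcal P),
$$
*with $\mathcal P$ independent of $(u_*,X_*)$.*

*Proof.* The symmetric stable process $u\mapsto\xi_u^-+\xi^+_{M-u}$ has a unique maximizer on $[0,M]$. It is an interior point, and both $\xi^-$ and $\xi^+_{M-\cdot}$ are continuous there [13, §2]. The functional limit theorem and the continuous mapping theorem therefore give
$$
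(x_N^*/N,F_N/a_N)\Rightarrow(u_*,X_*),\qquad \mathcal P^{n,\lfloor M\ell\rfloor}\Rightarrow\mathcal P_M\quad\text{for fixed }M. \tag{4.2}
$$

Consider the planar walk $z\mapsto(\Sigma_z^-,\Sigma^+_{T-z})$, with height $W$. Lemma 2.2 applies to its two arms at $x$ and to $\mathcal A=\{x_T^*=x\}$. We may take any $L\le\min(x,T-x)$, and let $\mathcal G$ consist of all pairs of pieces of length at most $L$.

The height is symmetric, and it returns to its starting value at time $j$ with probability $O(j^{-1/2})$, by (A.2). Its weak and strict ladder times therefore have tails asymptotic to multiples of $j^{-1/2}$ [9, XII.7]. So the length of an $r$-piece, divided by $r^2$, converges in law to a positive finite variable.

Fix $K,\eta>0$. We can choose $R$, and then $M'$, such that for $r=\lceil R\sqrt\ell\,\rceil$ and large $n$, both pieces have lengths in $[(K+1)\ell,M'\ell]$ with probability at least $1-\eta$. By the arcsine law, there is an $M_0$ such that $\min(x_T^*,T-x_T^*)\ge M'\ell$ with probability at least $1-\eta$ whenever $T\ge M_0\ell$.

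For all such $T$, Lemma 2.2 shows that, up to an error $C\eta$ in total variation, the environment arises by inserting independent pieces into a copy with the same $x_T^*$. The restriction of $\mathcal P^{n,T}$ to $(-K,K)$ is then a function of the pieces, and their law does not depend on $T$.

Total variation distance is lower semicontinuous under weak convergence. By (4.2), the restrictions of $\mathcal P_M$ to $(-K,K)$ therefore form a Cauchy family. Comparing $T=N$ with $T=\lfloor M\ell\rfloor$ gives $\mathcal P^{n,N}\Rightarrow\mathcal P$.

Finally, consider the effect of the insertion on $F_N$. It adds sums of inserted steps, and it removes sums of at most $M'\ell$ variables adjacent to the origin. Both are $O_{\mathbb P}(a_\ell)=o_{\mathbb P}(a_N)$. So $(x_N^*/N,F_N/a_N)$ is asymptotically a function of the copy, which is independent of the pieces. ∎

### 4.3 Convergence of the log partition function

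By (3.1), locally uniformly in $(u,v)$ such that $z_n+\ell(u,v)$ is a lattice point,
$$
\frac{H_n(z_n+\ell(u,v))+\frac32hT^*-\beta F_N}{\beta a_\ell}=\mathcal P^{n,N}_1(u)+\mathcal P^{n,N}_2(v)-(u+v)^2+o(1). \tag{4.3}
$$
Realize the convergence in Lemma 4.2 almost surely. Along any convergent sequence of points, the upper limit of (4.3) is at most the value of $\mathcal J$ at the limit point. Each value of $\mathcal J$ is also attained along some such sequence.

By (4.1) and Lemma 4.1, the probability that $\mathcal J>-1$ somewhere outside $[-K,K]^2$ tends to $0$ as $K\to\infty$. Since $\mathcal J(0,0)=0$, the supremum $\mathcal W$ is finite and attained.

For uniqueness, consider the upper semicontinuous version of $\xi_u^-+\xi_v^+-(u+v-M)^2$, and two disjoint closed rectangles with rational corners. They are separated in one coordinate. The difference of the two maxima is then, up to sign, a stable increment over the gap plus an independent variable. So it is almost surely nonzero.

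It follows that distinct local maximizers have distinct values. This property is invariant under translation, so it holds for the function built from $\mathcal P_M$. By convergence in total variation, it holds for $\mathcal J$. Hence $(\mathcal U,\mathcal V)$ is unique.

Lemma 4.1 now shows that the maximum of (4.3) converges to $\mathcal W$, and that its near-maximizer $((x_n,y_n)-z_n)/\ell$ converges to $(\mathcal U,\mathcal V)$. Since $\log Z_n=H_n^*+O_{\mathbb P}(1)$ by Theorem 1.2, this proves (1.3). Lemma 4.2 also gives the independence of $(u_*,X_*)$ and $(\mathcal U,\mathcal V,\mathcal W)$.

### 4.4 Independence from the local limit

Use the coupling of Proposition 2.1, keeping the same $\omega_0$, and mark with a prime the quantities computed from $f'$. Let $r_n$ grow so slowly that the insertion shifts time by $o_{\mathbb P}(\ell)$ and values by $o_{\mathbb P}(a_\ell)$. Since $V^\pm$ are independent of $f'$, it suffices to show that the left side of (1.3) differs from its primed version by $o_{\mathbb P}(1)$.

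Both $x_N^*$ and $x_N^{*\prime}$ are within $O_{\mathbb P}(\ell)$ of $x_n$. Along a subsequence, the two rescaled environments and $(x_N^*-x_N^{*\prime})/\ell$ converge jointly, say to $(\mathcal P,\mathcal P',\theta)$. Up to additive constants,
$$
\mathcal X^-=\mathcal X'^-_{\theta+\cdot}\qquad\text{and}\qquad\mathcal X^+=\mathcal X'^+_{-\theta+\cdot}.
$$
The function $u\mapsto\mathcal X_u^-+\mathcal X^+_{-u}$ has its unique maximum at $0$, a property inherited from $\mathcal P_M$. The same holds for its primed version. Therefore $\theta=0$ and $\mathcal P=\mathcal P'$.

This settles every coordinate of (1.3) except the second. For that one, $H_n^*$ changes by $o_{\mathbb P}(a_\ell)$, and $\beta F_N=H_n^*+\frac32hT^*+O_{\mathbb P}(a_\ell)$. So $F_N$ changes by $o_{\mathbb P}(a_N)$. The proof of Theorem 1.4 is complete. ∎

## 5 The case of a Gaussian environment

*Proof of Corollary 1.5.* By the law of large numbers, $|\hat x_n+\hat y_n-N|\le N/3$ w.h.p. The interpolating bridges on $[0,2N]$ have maximum modulus $O_{\mathbb P}(\log N)=o_{\mathbb P}(a_\ell)$. So, for a suitable $c$, a corner of the unit square containing $(\hat x_n,\hat y_n)$ w.h.p. belongs to $\mathcal N_n(c)$. Lemma 4.1 gives $\hat x_n+\hat y_n-T^*=O_{\mathbb P}(\ell)$.

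At the lattice points of a strip $|x+y-T^*|\le K\ell$, Taylor's formula gives
$$
H_n(x,y)+\tfrac32hT^*=\hat H_n(x,y)+\frac{2h}{(T^*)^2}(x+y-T^*)^3+o(1). \tag{5.1}
$$
The cubic term is bounded in the strip, because $2h\ell^3/(T^*)^2\to8\beta^2/(9h)$.

Condition on $\omega$, suppose that $(x_n,y_n)$ lies in the strip, and apply the exponential Markov inequality to the bridges on each unit square. The probability that $\hat H_n$ exceeds $\hat H_n(x_n,y_n)$ at a point of the strip more than $L+2$ away from $(x_n,y_n)$ is at most
$$
C_K\sum_{|(i,j)|>L}e^{H_n(x_n+i,y_n+j)-H_n(x_n,y_n)} .
$$
By Proposition 2.1(ii) and (3.2), this tends to $0$ in probability as $n\to\infty$ and then $L\to\infty$. Thus $(\hat x_n-x_n,\hat y_n-y_n)$ is tight.

Let $\bar V^\pm$ be $V^\pm$ interpolated by independent Brownian bridges. Locally uniformly,
$$
\hat H_n(x_n+s,y_n+t)-\hat H_n(x_n,y_n)\Rightarrow-\beta(\bar V^-_s+\bar V^+_t).
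$$
Since $\Theta<\infty$, the Borel–Cantelli lemma shows that $\bar V$ tends to infinity in both directions. Given $V$, the minima of the bridges are independent and have no atoms. So $\bar V$ has a unique minimizer $\vartheta$.

Combining Theorems 1.2 and 1.4 with (5.1) gives the announced convergence, with $\mathbf B=\bar V_{\vartheta+\cdot}-\bar V_\vartheta$ and $U=\vartheta-\lfloor\vartheta\rfloor$ on each side.

It remains to identify the law of $(\mathbf B,U)$. Apply the same argument with $d=1$ and $\Phi=0$. It shows that $(\mathbf B,U)$ is the limit, as $M\to\infty$, of a Brownian motion on $[0,M]$ seen downwards from its maximum, together with the fractional part of the maximizer.

Given the maximizer, the two sides are independent Brownian meanders [7]. As their durations grow, they converge locally to three-dimensional Bessel processes [12]. The maximizer has the arcsine density on $[0,M]$, so its fractional part becomes uniform. Hence $\mathbf B$ is a two-sided Bessel process and $U$ is an independent uniform variable. ∎

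## Appendix A. Technical results for random walks

Let $\Sigma$ be a walk started at $0$ with steps distributed as $\omega_0$. Let $W$ be a walk started at $0$ with steps distributed as $\omega_0-\omega_1$. We write $\operatorname{osc}$ for maximum minus minimum.

**Lemma A.1.** *Assume (A). For large $k$ and all $s\ge1$,*
$$
\mathbb P\Big(\operatorname*{osc}_{0\le j\le2k}(\Sigma_j-j\mu_k)>6a_{sk}\Big)\le\frac2s. \tag{A.1}
$$
*For large $s$ and all $\lambda\ge1$,*
$$
\sup_z\mathbb P(|W_j-z|\le\lambda a_s)\le C\lambda\sqrt{s/j}\qquad(j\geq1), \tag{A.2}
$$
$$
\mathbb P\Big(\max_{i\le j}W_i\le\lambda a_s\Big)\le C\lambda\sqrt{s/(j+s)}\qquad(j\geq0). \tag{A.3}
$$

*Proof.* For (A.1), let $t=a_{sk}$ and $\mu=\mathbb E[\omega_0;|\omega_0|\le t]$. Truncation at $t$ and Kolmogorov's inequality give
$$
\mathbb P\Big(\max_{j\le2k}|\Sigma_j-j\mu|>t\Big)\le2k\rho(t)=2/s .
$$
Moreover, $2k|\mu-\mu_k|\le2kt\,\mathbb P(|\omega_0|>a_k)\le2t$. This proves (A.1).

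For (A.2), we use Esseen's inequality [8]: with an absolute constant $C$,
$$
\sup_z\mathbb P(z\le\Sigma_j\le z+t)\le C\Big(j\,\mathbb E\big[\min\big((\omega_0-\omega_1)^2/t^2,1\big)\big]\Big)^{-1/2}.
$$
The symmetrization inequality $\mathbb P(|\omega_0-\omega_1|>u)\ge\frac12\mathbb P(|\omega_0-\operatorname{med}\omega_0|>u)$ and non-degeneracy show that the expectation is at least $c\rho(t)$ for $t\ge1$. The same bound holds for $W_j$, which is $\Sigma_j$ plus an independent variable. Take $t=a_s$ and cover an interval of length $2\lambda a_s$ by $O(\lambda)$ intervals of length $a_s$.

For (A.3), use (A.2) and symmetry to choose an integer $p\asymp\lambda^2s$ with $\mathbb P(W_p<-\lambda a_s)\ge1/4$. With $m=1+\lfloor j/p\rfloor$, the Markov property gives
$$
\tfrac14\,\mathbb P\Big(\max_{i\le j}W_i\le\lambda a_s\Big)\le\mathbb P(W_p<0,\dots,W_{mp}<0)\le\binom{2m}m4^{-m}\le m^{-1/2}.
$$
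The middle inequality is Sparre Andersen's formula for continuous symmetric steps [9, XII.7]. It extends to all symmetric steps by adding a small Gaussian perturbation, because the event is open. Since $m\ge(j+p)/(2p)$, (A.3) follows. ∎
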